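\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{main}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Lie}{\mathsf{Lie}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}

\title{An elementary computation of the complexity of the Lie module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen, Hemmer and Nakano proved that in characteristic $p$ the Lie module $\Lie(n)$ of the symmetric group has complexity $t$, where $p^t$ is the largest power of $p$ dividing $n$. Their proof rests on homology calculations from homotopy theory. We give a short, self-contained proof, which compares the lattice of partitions of $\{1,\dots,n\}$ with the sublattice fixed by a freely acting group $(\mathbb Z/p)^t$.
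\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be any field of characteristic $p>0$. All groups are finite and all modules are finite-dimensional. The \emph{complexity} $c_G(M)$ of a $kG$-module $M$ is the least integer $c\ge0$ such that the $i$th term of the minimal projective resolution of $M$ has dimension $O(i^{c-1})$. The \emph{Lie module} $\Lie(n)$ is the span, in the free Lie algebra on $x_1,\dots,x_n$, of the bracket monomials containing each $x_i$ exactly once. The symmetric group $\Sigma_n$ acts by permuting the variables.

\begin{main}[Cohen--Hemmer--Nakano \cite{CHN}]
Let $n\ge1$ and let $p^t$ be the largest power of $p$ dividing $n$. Then $c_{\Sigma_n}(\Lie(n))=t$.
\end{main}

\subsection*{Previous work}
Erdmann, Lim and Tan \cite{ELT} proved the upper bound and conjectured equality. Using the Bryant--Schocker decomposition of Lie powers, they reduced the conjecture to the case of a regular elementary abelian subgroup of $\Sigma_{p^t}$. The only earlier proof of the general lower bound that I know of is that of \cite{CHN}. It is a counting argument with three substantial inputs:
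\begin{enumerate}
\item the theorem of Hemmer and Nakano \cite{HN} that complexity over $\Sigma_n$ is detected by the cohomology of Young subgroups $\Sigma_\lambda$;
\item the decomposition of $H_*(\Sigma_\lambda,\Lie(n))$ that Arone and Kankaanrinta \cite{AK} obtained from Goodwillie calculus and the Hilton--Milnor theorem (see \cite{AB} for a later combinatorial proof);
\item a basis of $H_*(\Sigma_{p^r},\Lie(p^r))$ consisting of Dyer--Lashof words \cite{AK}, which goes back to the calculations of Arone and Mahowald \cite{AM}.
\end{enumerate}

\subsection*{What is new}
We prove the full theorem without any of these inputs. We also use no support varieties, no spectral sequences and no reduction to prime powers, and we treat all primes at once. The only group homology that has to be known is that of $(\mathbb Z/p)^r$ with trivial coefficients.

The new step is the following argument for the lower bound. Let $E=(\mathbb Z/p)^t$ act freely on $\{1,\dots,n\}$. Chains of partitions form a finite resolution of $\Lie(n)$ by permutation modules. The chains not fixed by $E$ span modules of complexity less than $t$. The fixed chains form a complex whose cohomology is a nonzero trivial module, of complexity $t$. Only $\Lie(n)$ can account for the difference.

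\subsection*{Credit for the ingredients}
The relation between $\Lie(n)$ and the partition lattice (Proposition~\ref{res}) is classical \cite{S,J,B,W}; the use of intervals in a word follows Wachs \cite{W}. Lemma~\ref{lattice} is an easy case of the Bj\"orner--Walker complementation formula \cite{BW}. Proposition~\ref{fixed} is contained in work of Arone and Brantner \cite{AB}. Its transitive case concerns the Tits building, whose relation to the partition complex was developed in \cite{AD,ADL}. Comparing a complex with its fixed subcomplex is the basic idea of Smith theory, and Adem \cite{A} applied complexity to group actions. The idea of bounding the complexity from above by means of a point stabilizer comes from \cite{ELT}.

None of these results is assumed. Everything is proved below from textbook homological algebra and the fact that pointwise comparable order-preserving maps of posets are homotopic \cite[1.3]{Q}.

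\section{Standard facts and the upper bound}

\subsection*{The Lie module}
By antisymmetry and the Jacobi identity, $\Lie(n)$ is spanned by the monomials
\[
[\dots[[x_n,x_{g(1)}],x_{g(2)}],\dots,x_{g(n-1)}],\qquad g\in\Sigma_{n-1}.
\]
Expand such a monomial in the free associative algebra, using $[u,v]=uv-vu$. The only term that begins with $x_n$ is $x_nx_{g(1)}\cdots x_{g(n-1)}$. So these monomials form a basis, and we may identify elements of $\Lie(n)$ with their expansions. In particular, $\Lie(n)$ has dimension $(n-1)!$ and is free over every subgroup of $\Sigma_n$ that fixes a point.

\subsection*{Complexity}
Restriction and induction preserve projective resolutions, and $M$ is a summand of $\Ind_H^G\Res_H^G M$ if $p\nmid[G:H]$. Hence:
\begin{itemize}
\item[(a)] If $H\le G$, then $c_H(M)\le c_G(M)$, with equality if $p\nmid[G:H]$.
\end{itemize}
For a $p$-group $P$, the algebra $kP$ is local, so the $i$th term of the minimal resolution of $M$ is free of rank $b_i(M)=\dim H_i(P,M)$. Shapiro's lemma, the long exact sequence and the K\"unneth formula give, respectively:
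\begin{itemize}
\item[(b)] $c_P(\Ind_Q^P N)=c_Q(N)$ for $Q\le P$.
\item[(c)] If two terms of a short exact sequence of $kP$-modules have complexity at most $c$, then so does the third.
\item[(d)] $c_E(k)=r$ for $E=(\mathbb Z/p)^r$, since $\sum_i b_i(k)z^i=(1-z)^{-r}$.
\end{itemize}

\begin{prop}\label{upper}
If a $p$-subgroup $P\le\Sigma_n$ has an orbit of size $p^s$, then $c_P(\Lie(n))\le s$.
\end{prop}

\begin{proof}
Over the stabilizer of a point of this orbit, $\Lie(n)$ is free and so has complexity $0$. The stabilizer is reached from $P$ by passing $s$ times to a normal subgroup of index $p$. It therefore suffices to show that $c_P(M)\le c_Q(M)+1$ whenever $Q$ is normal of index $p$ in a $p$-group $P$.

As $P/Q$ is cyclic, there is an exact sequence $0\to k\to k[P/Q]\to k[P/Q]\to k\to0$. Tensoring with $M$ gives an exact sequence $0\to M\to I\to I\to M\to0$, where $I=\Ind_Q^P\Res_Q^PM$. The two associated long exact sequences give
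\[
b_{i+2}(M)\le b_i(M)+b_{i+1}(I)+b_{i+2}(I).
\]
By (b), $b_i(I)=O(i^{c-1})$ with $c=c_Q(M)$; for $c=0$ this means that the integers $b_i(I)$ are eventually zero. Summing gives $b_i(M)=O(i^c)$.
\end{proof}

\section{Invariant partitions}

Let $L$ be a finite lattice with least element $\hat0$ and greatest element $\hat1\ne\hat0$, and put $\bar L=L\setminus\{\hat0,\hat1\}$. Let $C^\bullet(L)$ be the augmented cochain complex, over $k$, of the order complex of $\bar L$. Thus $C^i(L)$ has as basis the chains $y_0<\dots<y_i$ in $\bar L$, with the empty chain in degree $-1$. The coboundary $\delta$ inserts one element in all possible ways, with sign $(-1)^j$ if $j$ members of the chain lie below it. Write $H^i(L)$ for the cohomology. Recall that an \emph{atom} is a minimal element of $L\setminus\{\hat0\}$.

\begin{lem}\label{lattice}
Let $a\in\bar L$, and suppose that $A=\{x\ne\hat0: x\wedge a=\hat0\}$ consists of atoms. Then
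$H^i(L)\cong\bigoplus_{x\in A}H^{i-1}([x,\hat1])$ for all $i$.
\end{lem}

\begin{proof}
The order-preserving map $y\mapsto y\wedge a$ sends $\bar L\setminus A$ to itself, and $y\ge y\wedge a\le a$. So $\bar L\setminus A$ is contractible. Hence $C^\bullet(L)$ has the same cohomology as the kernel of restriction to $\bar L\setminus A$, which is spanned by the chains that meet $A$. Such a chain consists of an atom $x\in A$ followed by an arbitrary chain strictly between $x$ and $\hat1$, and nothing can be inserted below $x$. The kernel is therefore the direct sum of the complexes $C^\bullet([x,\hat1])$, shifted by one degree.
\end{proof}

Let $\Pi(X)$ be the lattice of partitions of a finite set $X$, with the partition into singletons as $\hat0$. If a group $E$ acts on $X$, the $E$-invariant partitions form a sublattice $\Pi(X)^E$. (The group may permute the blocks of such a partition.) In this sublattice $[x,\hat1]\cong\Pi(X/x)^E$, where $X/x$ is the set of blocks of $x$.

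\begin{prop}\label{fixed}
Let $E=(\mathbb Z/p)^r$, $r\ge0$, act freely on $X$ with $m$ orbits, where $|X|\ge2$. Then $H^\bullet(\Pi(X)^E)$ is concentrated in degree $m+r-3$, where its dimension is
\[
h(m,r)=(m-1)!\;p^{\,r(m-1)+r(r-1)/2}>0.
\]
\end{prop}

\begin{proof}
If $m=1$, identify $X$ with $E$. The invariant partitions are then the partitions into the cosets of a subgroup, so $\Pi(X)^E$ is the lattice of subgroups of $E$.

We use induction on $m+r$, which is at least $2$. If $m+r=2$, the lattice has two elements and its cohomology is $k$ in degree $-1$, as required. Let $m+r\ge3$.

\emph{Case $m=1$.} Let $a$ be a subgroup of index $p$. Then $A$ consists of the $p^{r-1}$ subgroups $x$ of order $p$ not contained in $a$. These are atoms, and $[x,\hat1]$ is the lattice of subgroups of $E/x$. Since $h(1,r)=p^{r-1}h(1,r-1)$, Lemma~\ref{lattice} gives the result.

\emph{Case $m\ge2$.} Choose a point $o$, let $O$ be its orbit, and put $Y=X\setminus O$. Let $a$ be the partition $\{O,Y\}$; it is not $\hat0$, since $|X|\ge3$. If $x\in A$, every block of $x$ has at most one point in $O$ and at most one in $Y$. Some block has two points, so by invariance $x$ has a block $\{o,y\}$ with $y\in Y$. Its translates $\{go,gy\}$, $g\in E$, cover $O$, so all other blocks are singletons. Conversely, as the action is free, each $y\in Y$ defines such a partition. Thus $|A|=|Y|=(m-1)p^r$.

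Each $x\in A$ is an atom, because $E$ permutes its two-point blocks transitively. Also $X/x\cong Y$ as $E$-sets, because each block has exactly one point in $Y$. Since $h(m,r)=(m-1)p^r\,h(m-1,r)$, Lemma~\ref{lattice} again gives the result.
\end{proof}

\section{The resolution of the Lie module}

Let $n\ge2$, and write $\Pi=\Pi(\{1,\dots,n\})$ and $C^i=C^i(\Pi)$. The group $\Sigma_n$ permutes the basis of each $C^i$. The following proposition is classical, and we include a proof for completeness.

\begin{prop}\label{res}
There is an exact sequence of $k\Sigma_n$-modules
\[
0\to C^{-1}\to C^0\to\dots\to C^{n-3}\xrightarrow{\ \theta\ }\Lie(n)\otimes\sgn\to0 .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{fixed} with $r=0$, the complex $C^\bullet$ has cohomology only in its top degree $n-3$, of dimension $(n-1)!=\dim\Lie(n)$. So it suffices to find an equivariant surjection $\theta$ with $\theta\delta=0$.

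By a \emph{word} we mean a product $w=x_{w(1)}\cdots x_{w(n)}$ with $w\in\Sigma_n$. Say that $w$ \emph{fits} a chain if every block of every partition in the chain occupies consecutive positions in $w$. A basis element $\gamma$ of $C^{n-3}$ is the proper part of a maximal chain $\hat0=\pi_0<\pi_1<\dots<\pi_{n-1}=\hat1$, each step of which merges two blocks. If $w$ fits $\gamma$, the step from $\pi_{j-1}$ to $\pi_j$ closes one of the $n-1$ gaps between adjacent letters of $w$. Label that gap $j$. Reading the labels from left to right gives a permutation $\tau(\gamma,w)\in\Sigma_{n-1}$. Put
\[
\theta(\gamma)=\sum_{w\text{ fits }\gamma}\sgn(w)\,\sgn(\tau(\gamma,w))\,w .
\]
Since $\tau(g\gamma,gw)=\tau(\gamma,w)$, we have $\theta(g\gamma)=\sgn(g)\,g\,\theta(\gamma)$ for $g\in\Sigma_n$.

\emph{The image of $\theta$ is $\Lie(n)$.} A word fitting $\gamma$ is specified by choosing, at each step, which of the two merged blocks goes on the left. Suppose we reverse one choice, for blocks of sizes $u$ and $v$. This multiplies $\sgn(w)$ by $(-1)^{uv}$. It also exchanges a string of $u-1$ labels with a string of $v-1$ labels across one middle label, and so multiplies $\sgn(\tau)$ by
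\[
(-1)^{(u-1)(v-1)+(u-1)+(v-1)}=(-1)^{uv-1}.
\]
Thus reversing one choice changes the sign of the coefficient. This is exactly the rule for expanding the monomial that brackets the two merged blocks at each step. So $\theta(\gamma)$ is that monomial, up to sign. Every bracket monomial arises in this way.

\emph{We have $\theta\delta=0$.} A basis element $\gamma'$ of $C^{n-4}$ is a maximal chain with one member $\pi_j$ omitted, and $\delta\gamma'$ is, up to a common sign, the sum of its completions. A word that fits a completion also fits $\gamma'$. A word that fits $\gamma'$ fits exactly two completions, because two gaps are closed between $\pi_{j-1}$ and $\pi_{j+1}$ and either may be closed first. The two labellings differ by exchanging $j$ and $j+1$, so the two contributions to $\theta(\delta\gamma')$ cancel.
\end{proof}

\section{The lower bound}

\begin{prop}\label{lower}
If $E\cong(\mathbb Z/p)^r$ is a subgroup of $\Sigma_n$ acting freely on $\{1,\dots,n\}$, then $c_E(\Lie(n))\ge r$.
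\end{prop}

\begin{proof}
We may assume $r\ge1$, so that $n\ge2$. The sign module is trivial on $E$, since $k^\times$ has no element of order $p$. So Proposition~\ref{res} gives an exact complex of $kE$-modules
\[
D=\bigl(0\to C^{-1}\to\dots\to C^{n-3}\to\Lie(n)\to0\bigr).
\]
Let $F=C^\bullet(\Pi^E)$, a complex on which $E$ acts trivially. Restriction of cochains, extended by zero on $\Lie(n)$, is a surjective map of complexes $D\to F$. Let $K$ be its kernel. As $D$ is exact, $H^{i+1}(K)\cong H^i(F)$ as $kE$-modules for all $i$. By Proposition~\ref{fixed}, $K$ has cohomology in exactly one degree $e$, and $H^e(K)$ is a nonzero direct sum of copies of $k$. By (d),
\begin{equation}\label{full}
c_E(H^e(K))=r.
\end{equation}

The last term of $K$ is $\Lie(n)$. Every other term has a basis of chains containing a non-invariant partition, and $E$ fixes no such chain. These terms are thus direct sums of modules $k[E/Q]$ with $Q\ne E$. By (b) and (d), they have complexity less than $r$.

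Suppose that $\Lie(n)$ also has complexity less than $r$. Let $B\subseteq Z\subseteq K^e$ be the coboundaries and the cocycles. The bounded sequences
\[
\cdots\to K^{e-2}\to K^{e-1}\to B\to0
\qquad\text{and}\qquad
0\to Z\to K^e\to K^{e+1}\to\cdots
\]
are exact. Breaking them into short exact sequences and applying (c) shows that $B$ and $Z$ have complexity less than $r$. By (c) again, so does $Z/B=H^e(K)$. This contradicts \eqref{full}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Since $p^t\mid n$, the group $E=(\mathbb Z/p)^t$ can act freely on $\{1,\dots,n\}$. Since $p^{t+1}\nmid n$, a Sylow $p$-subgroup $P$ of $\Sigma_n$ has an orbit of size at most $p^t$. By (a) and Propositions~\ref{lower} and~\ref{upper},
\[
t\le c_E(\Lie(n))\le c_{\Sigma_n}(\Lie(n))=c_P(\Lie(n))\le t.\qedhere
\]
\end{proof}

\begin{rem}
The same chain of inequalities applies to a Young subgroup $\Sigma_{\lambda_1}\times\dots\times\Sigma_{\lambda_l}$ of $\Sigma_n$. The complexity of $\Lie(n)$ over this subgroup is therefore the exponent of $p$ in $\gcd(\lambda_1,\dots,\lambda_l)$.
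\end{rem}

\end{document}
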